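\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\R{\mathbb R}
\def\rn{\mathbb R^n}
\def\Sp{\mathbb S}
\def\E{\mathbb E}
\def\sS{\mathsf S}
\def\sL{\mathsf L}
\def\X{\mathcal X}
\def\test{C_c^\infty(\mathbb R^n\setminus\{0\})}
\def\dv{\operatorname{div}}
\def\gr{\operatorname{grad}}

\numberwithin{equation}{section}

\begin{document}

\title[Higher-order Hardy inequalities]
{Sharp higher-order Hardy inequalities \\ and stable polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The best constant is determined in the Hardy inequality which bounds the $L^p(\rn)$ norm of $u/|x|^m$ by that of the full gradient $\nabla^m u$, for every order $m$, every dimension $n$, and every exponent $1\le p<n/m$. It is given by the Euclidean length of the $m$-th gradient of $|x|^{m-n/p}$ on the unit sphere. The same conclusion holds with every admissible power weight if $p\le2$, and with every non-increasing one if $p>2$, whereas it can fail for increasing weights. The tangential traces of $\nabla^m u$ are shown to be operators whose symbols are real stable polynomials, and whose inverses are therefore positive. For $p>2$, this fact is combined with an iteration of first-order estimates for the heat semigroup on the sphere.
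\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:intro}

The first-order Hardy inequality in $\rn$ has a best constant which is known for every exponent and every power weight. It is obtained by integrating the one-dimensional inequality of \cite{HLP} over the rays issuing from the origin. Higher-order Hardy inequalities follow by induction, and are a standard tool in the theory of Sobolev spaces \cite{Ma}. Induction, however, does not produce their best constants.

The search for these constants began with Rellich \cite{Re}, who found the one for the Laplacian in $L^2$. Arbitrary powers of the Laplacian in $L^2$ are covered by the work of Herbst \cite{He} and Yafaev \cite{Ya}. Sharp $L^p$ inequalities for $\Delta^k u$ and $\nabla\Delta^k u$ are due to Davies and Hinz \cite{DH}; see also Mitidieri \cite{Mi}. Power weights, for which radial functions need not be optimal, are analyzed in \cite{CM, MSS}.

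When $p=2$ and no weight is present, these results also give the best constant for the usual Sobolev norm, since $\nabla^m u$ and $(-\Delta)^{m/2}u$ have the same norm in $L^2$. For other exponents the two problems are different. Best constants for the full gradient were found by Shafrir \cite{Sh} and by Shafrir and Spector \cite{ShSp} in some limiting embeddings, where the point is to estimate $u$ through a suitable fundamental solution. For the Hardy inequality with $m\ge2$ and $p\neq2$, we know of no published determination of the best constant. The difficulty is that the Laplacian has a positive inverse, while the combination of derivatives which is singled out by the Euclidean norm of $\nabla^m u$ is a hyperbolic operator, already when $m=2$.

In this paper the problem is solved for all orders, dimensions and exponents for which the inequality holds. The constant is explicit, and radial functions suffice to approach it.

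Two ingredients enter the proof. The first is a positivity property of the tangential traces of $\nabla^m u$. Their symbols in polar coordinates turn out to be real stable polynomials in two variables, so that the determinantal representation of Helton and Vinnikov \cite{HV} applies. This settles the case $p\le2$. The second, needed for $p>2$, is an iteration of first-order estimates on the sphere, in which each step yields one angular derivative and leaves the constant unchanged.

\section{An overview}\label{S:over}

Throughout, $n\ge2$ and $m\ge2$ are integers, and
\[
d=n-1,\qquad J=\lfloor m/2\rfloor .
\]
The tensor $\nabla^m u$ of all derivatives of order $m$ is measured in the Euclidean norm,
\[
|\nabla^m u|^2=\sum_{i_1,\dots,i_m=1}^n\Big(\frac{\partial^m u}{\partial x_{i_1}\cdots\partial x_{i_m}}\Big)^2 .
\]
Functions are real-valued. Given $1\le p<n/m$, we look for the largest constant $K$ such that
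\begin{equation}\label{E:hardy}
K\,\Big\|\frac{u}{|x|^m}\Big\|_{L^p(\rn)}\le\|\nabla^m u\|_{L^p(\rn)}
\end{equation}
for every $u\in C_c^\infty(\rn)$. Set $a=\frac np-m$. Truncations of $|x|^{-a}$ show that $K$ cannot exceed the value of $|\nabla^m|x|^{-a}|$ on the unit sphere. Our result is that this value is admissible.

The case $m=2$ illustrates the issue. The value in question is then
\begin{equation}\label{E:two}
a\sqrt{(a+1)^2+d}\,.
\end{equation}
Two applications of the sharp first-order inequality give only $a(a+1)$. The sharp Rellich inequality, coupled with the bound $|\Delta u|\le\sqrt n\,|\nabla^2u|$, gives $a(n-2-a)/\sqrt n$, which is also smaller than \eqref{E:two}.

Write $x=r\theta$, where $r>0$ and $\theta$ belongs to the unit sphere $\Sp$, and consider the commuting operators
\[
\sS=-r\frac{\partial}{\partial r},\qquad \sL=-\Delta_{\Sp}.
\]
For a radial function, two components of $r^2\nabla^2u$ survive: the radial entry and the tangential trace. For an arbitrary function, these components are $\sS(\sS+1)u$ and $-(d\,\sS+\sL)u$. The operator $\sS(\sS+1)$ is inverted by one-dimensional Hardy operators, and $d\,\sS+\sL$ is a heat operator. Both inverses are positive, and hence each component obeys a sharp inequality of its own. If $p\le2$, the two inequalities can be added without loss.

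For general $m$, the tangential traces of all orders are involved. From the fourth order on, they no longer split into heat operators. Their inverses are nevertheless averages of dilations and of heat kernels on $\Sp$ (Theorem \ref{T:positive}).

When $p>2$, the inequalities for the single components cannot be added. One is led to estimate $u$ in terms of the product of $\nabla^m u$ with $\nabla^m|x|^{-a}$. For $m=2$ this amounts to inverting the wave operator
\[
(a+1)\sS(\sS+1)+d\,\sS+\sL .
\]
Its inverse need not be positive. However, the addition of $\frac{a+1}{d}(\sS+1)\sL$ turns it into
\[
\tfrac1d\big((a+1)(\sS+1)+d\big)(d\,\sS+\sL),
\]
which does have a positive inverse. The added term is a spherical divergence of the mixed entries of $\nabla^2u$. In a duality argument, the divergence falls on the test function, and is absorbed by the smoothing effect of the heat operator. For general $m$ we perform $J$ corrections of this kind. The smoothing weakens as $p$ grows, but it suffices in the whole range $p<n/m$.

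\section{Weighted spaces and symmetric tensors}\label{S:spaces}

We use the notation
\begin{gather*}
(x)_k=x(x+1)\cdots(x+k-1),\qquad [x]_k=x(x-1)\cdots(x-k+1),\\
d_k=d(d+2)\cdots(d+2k-2),
\end{gather*}
where empty products equal $1$. The heat semigroup $P_\tau=e^{-\tau\sL}$ acts on functions in $\rn\setminus\{0\}$ through the variable $\theta$. It is self-adjoint, and is a contraction on every $L^p(\Sp)$.

Given $1\le p<\infty$ and $a\in\R$, set
\[
\|v\|_{p,a}=\Big(\int_0^\infty\!\!\int_{\Sp}|r^av(r\theta)|^p\,d\theta\,\frac{dr}r\Big)^{1/p}.
\]
Let $\gamma\in\R$ be such that
\begin{equation}\label{E:a}
a=\gamma+\frac np-m>0 .
\end{equation}
This means that $|x|^{\gamma-m}\in L^p_{\rm loc}(\rn)$. One has that
\[
\big\||x|^{\gamma-m}u\big\|_{L^p(\rn)}=\|u\|_{p,a},\qquad
\big\||x|^{\gamma}\nabla^mu\big\|_{L^p(\rn)}=\|r^m\nabla^mu\|_{p,a}.
\]
If $\rho\ge0$, and both $\|v\|_{p,a}$ and $\|\sS v\|_{p,a}$ are finite, then
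\[
r^av(r\theta)=\int_0^\infty e^{-(a+\rho)t}\,(re^t)^a\big((\sS+\rho)v\big)(re^t\theta)\,dt .
\]
Minkowski's inequality yields the first-order Hardy inequality
\begin{equation}\label{E:first}
(a+\rho)\|v\|_{p,a}\le\|(\sS+\rho)v\|_{p,a}.
\end{equation}
Inequality \eqref{E:first} is strict if $p>1$ and $v\ne0$. Indeed, $L^p$ is strictly convex, and no nonzero function in $L^p(d\theta\,dr/r)$ is invariant under dilations.

We denote by $V^{m,p}_\gamma$ the completion of $\test$ in the norm $\|r^m\nabla^mu\|_{p,a}$. Since $(\sS)_m=(-r)^m\partial_r^m$, inequality \eqref{E:first} implies that
\begin{equation}\label{E:lower}
\|\sS^iu\|_{p,a}\le C\|r^m\nabla^mu\|_{p,a}\qquad\text{for }0\le i\le m,
\end{equation}
with $C$ independent of $u$. Thus $V^{m,p}_\gamma$ is a space of functions. It contains $C_c^\infty(\rn)$, because cutting off a smooth function in a ball of radius $\varepsilon$ about the origin causes an error of order $\varepsilon^a$.

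We next recall some facts on homogeneous polynomials of a variable $\eta$ in a Euclidean space of dimension $d$; see \cite[Chapter IV, Section 2]{SW}. We write $\partial_i=\partial/\partial\eta_i$ and $\Delta_\eta=\sum_i\partial_i^2$. The Fischer product of two polynomials of the same degree is $\langle v,w\rangle=v(\partial)w$, and $|v|_F$ is the associated norm. Multiplication by $\eta_i$ is adjoint to $\partial_i$. If $V$ is a symmetric tensor of order $t$, then
\begin{equation}\label{E:fischer}
|V|^2=t!\,|v|_F^2,\qquad\text{where }v(\eta)=\tfrac1{t!}V[\eta,\dots,\eta].
\end{equation}
Each homogeneous polynomial $v$ of degree $t$ has an orthogonal decomposition $v=\sum_{k+2j=t}|\eta|^{2j}h_k$, with $h_k$ harmonic and homogeneous of degree $k$. We set $Hv=h_t$. Thus $Hv$ is the only harmonic polynomial congruent to $v$ modulo $|\eta|^2$. From the formula
\[
\Delta_\eta(|\eta|^{2j}h_k)=2j(d+2k+2j-2)|\eta|^{2j-2}h_k
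\]
we obtain that $H\Delta_\eta^jv=2^jj!\frac{d_{k+j}}{d_k}h_k$ and $\big||\eta|^{2j}h_k\big|_F^2=2^jj!\frac{d_{k+j}}{d_k}|h_k|_F^2$. Hence
\begin{equation}\label{E:harm}
|v|_F^2=\sum_{k+2j=t}\frac{d_k}{2^jj!\,d_{k+j}}\,|H\Delta_\eta^jv|_F^2 .
\end{equation}

\section{Derivatives in polar coordinates}\label{S:polar}

We shall work with fields of homogeneous polynomials on the tangent spaces $\theta^\perp$ of $\Sp$. Let $D_i$ denote the covariant derivative on $\Sp$ in the $i$-th direction of an orthonormal frame, and set
\[
\gr=\sum_i\eta_iD_i,\qquad \dv=\sum_i\partial_iD_i .
\]
Covariant derivatives commute with $\Delta_\eta$, $H$ and $\sS$. Moreover, $\dv\gr=-\sL$ on scalar functions, and
\begin{equation}\label{E:parts}
\int_{\Sp}\langle\gr v,w\rangle\,d\theta=-\int_{\Sp}\langle v,\dv w\rangle\,d\theta .
\end{equation}

Let $u$ be smooth in $\rn\setminus\{0\}$. At the point $r\theta$, define
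\[
v_t(\eta)=\frac{r^t}{t!}\nabla^tu(r\theta)[\eta,\dots,\eta]\quad\text{for }\eta\in\theta^\perp,
\qquad Z_{k,j}=(-1)^jH\Delta_\eta^jv_{k+2j},
\]
and, if $k+2j\le m$,
\[
U_{k,j}=(\sS+k+2j)_{m-k-2j}\,Z_{k,j},\qquad
\Gamma_{k,j}=\frac{m!\,d_k}{(m-k-2j)!\,2^jj!\,d_{k+j}} .
\]

\begin{prop}\label{P:length}{\bf [Length of the gradient]}
One has that
\begin{equation}\label{E:length}
r^{2m}|\nabla^mu|^2=\sum_{k+2j\le m}\Gamma_{k,j}\,|U_{k,j}|_F^2 .
\end{equation}
\end{prop}

\begin{proof}
Fill $m-t$ slots of $r^m\nabla^mu$ with $\theta$, and restrict the other $t$ slots to $\theta^\perp$. The polynomial associated with the resulting tensor as in \eqref{E:fischer} is
\begin{equation}\label{E:radial}
r^m\partial_r^{m-t}(r^{-t}v_t)=(-1)^{m-t}(\sS+t)_{m-t}\,v_t .
\end{equation}
The slots can be chosen in $\binom mt$ ways. Hence $r^{2m}|\nabla^mu|^2=\sum_t\binom mt t!\,|(\sS+t)_{m-t}v_t|_F^2$, and \eqref{E:length} follows from \eqref{E:harm}.
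\end{proof}

\begin{prop}\label{P:rec}{\bf [Recurrence relations]}
Let $j\ge1$. Assume that either $k=0$, or $k\geq1$ and $d\ge2$. Set $c_0=1$ and $c_k=\frac{d+2k-2}{d+k-2}$ for $k\ge1$. Then
\begin{align}
Z_{k,j}&=-c_k\dv Z_{k+1,j-1}+(d+2k+2j-2)(\sS+k+2j-2)Z_{k,j-1},\label{E:rec1}\\
Z_{1,j}&=\gr Z_{0,j}+2j(\sS+2j-1)Z_{1,j-1}.\label{E:rec2}
\end{align}
\end{prop}

\begin{proof}
If a tangent vector $\eta$ is parallel along a curve in $\Sp$ with velocity $\zeta$, then its derivative in $\rn$ is $-(\zeta\cdot\eta)\theta$. Differentiating the definition of $v_t$, and using \eqref{E:radial} with $(m,t)$ replaced by $(t,t-1)$, we get
\begin{equation}\label{E:structure}
D_iv_t=\partial_iv_{t+1}+\eta_iw,\qquad\text{where }w=(\sS+t-1)v_{t-1}.
\end{equation}
Recall also that $\Delta_\eta^j(\eta_iw)=\eta_i\Delta_\eta^jw+2j\,\partial_i\Delta_\eta^{j-1}w$.

Choose $t=2j$, so that $\Delta_\eta^jw=0$. Applying $(-1)^j\eta_i\Delta_\eta^j$ to \eqref{E:structure} and summing over $i$ gives \eqref{E:rec2}.

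Now choose $t=k+2j-1$. Set $y=\Delta_\eta^{j-1}v_t$ and $z=\Delta_\eta^{j-1}w$, which have degrees $k+1$ and $k$. Applying $\Delta_\eta^{j-1}$ to \eqref{E:structure} shows that $D_iy=\partial_iW+\eta_iz$, where $W$ has degree $k+2$ and
\begin{equation}\label{E:W}
\Delta_\eta W=\Delta_\eta^jv_{k+2j}+2(j-1)z .
\end{equation}
Consequently, with congruences understood modulo $|\eta|^2$,
\[
\dv y=\Delta_\eta W+(d+k)z,\qquad \gr\Delta_\eta y\equiv k\,\Delta_\eta W+2kz .
\]
We claim that
\begin{equation}\label{E:divH}
c_k\dv Hy\equiv\Delta_\eta W+(d+2k)z .
\end{equation}
If $k=0$, this holds because $Hy=y$. If $k\ge1$, write $y=Hy+|\eta|^2y_1$. Then $\Delta_\eta y\equiv2(d+2k-2)y_1$ and $\dv(|\eta|^2y_1)\equiv2\gr y_1$. Therefore
\[
\dv Hy\equiv\dv y-\frac{\gr\Delta_\eta y}{d+2k-2}\equiv\frac{d+k-2}{d+2k-2}\big(\Delta_\eta W+(d+2k)z\big),
\]
and \eqref{E:divH} is proved. The polynomial $\dv Hy$ is harmonic. Applying $(-1)^jH$ to \eqref{E:divH} and inserting \eqref{E:W} thus gives \eqref{E:rec1}.
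\end{proof}

Define polynomials $B_j(s,\lambda)$ and $C_j(s,\lambda)$ by $B_0=C_0=1$ and
\begin{equation}\label{E:BC}
\begin{aligned}
B_j&=\lambda C_{j-1}+(d+2j-2)(s+2j-2)B_{j-1},\\
C_j&=B_j+2j(s+2j-1)C_{j-1}.
\end{aligned}
\end{equation}
Both have nonnegative coefficients and total degree $j$, and in both the coefficient of $\lambda^j$ is $1$. By Proposition \ref{P:rec} and induction,
\[
Z_{0,j}=B_j(\sS,\sL)u,\qquad Z_{1,j}=\gr C_j(\sS,\sL)u .
\]
For $0\le j\le J$, set
\[
A_j(s,\lambda)=\frac{(s+2j)_{m-2j}\,B_j(s,\lambda)}{d_j},\qquad
g_j=d_j^2\,\Gamma_{0,j}=\frac{m!\,d_j}{(m-2j)!\,2^jj!}.
\]
Then $U_{0,j}=d_jA_j(\sS,\sL)u$, and \eqref{E:length} implies that
\begin{equation}\label{E:traces}
r^{2m}|\nabla^mu|^2\ge\sum_{j=0}^Jg_j\,|A_j(\sS,\sL)u|^2 .
\end{equation}
Equality holds if $u$ is radial, since then $Z_{k,j}=0$ for $k\ge1$. Finally, $B_j(s,0)=d_j\prod_{i<j}(s+2i)$, whence
\begin{equation}\label{E:Aj0}
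A_j(s,0)=\Pi(s)R_j(s),
\end{equation}
where
\[
\Pi(s)=\prod_{0\le2i<m}(s+2i),\qquad R_j(s)=\prod_{i=j}^{J-1}(s+2i+1).
\]

\section{Main results}\label{S:main}

For $a>0$, define
\begin{equation}\label{E:K}
K_{n,m}(a)=(a)_m\Bigg(\sum_{j=0}^{\lfloor m/2\rfloor}\frac{m!}{(m-2j)!\,2^jj!}\prod_{i=0}^{j-1}\frac{n-1+2i}{(a+1+2i)^2}\Bigg)^{1/2}.
\end{equation}
Owing to \eqref{E:Aj0} and to the case of equality in \eqref{E:traces},
\begin{equation}\label{E:K2}
K_{n,m}(a)^2=\sum_{j=0}^Jg_jA_j(a,0)^2,\qquad
\big|\nabla^m|x|^{-a}\big|=K_{n,m}(a)\,|x|^{-a-m}.
\end{equation}
The length of the gradients of a power of $|x|$ was computed by Morii, Sato and Sawano \cite{MoSS}. See also \cite{MV} for higher-order derivatives of general radial functions.

\begin{thm}\label{T:main}{\bf [Sharp Hardy inequality]}
Let $1\le p<n/m$. Then
\[
K_{n,m}\big(\tfrac np-m\big)\,\Big\|\frac u{|x|^m}\Big\|_{L^p(\rn)}\le\|\nabla^mu\|_{L^p(\rn)}
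\]
for every $u\in V_0^{m,p}$, and in particular for every $u\in W^{m,p}(\rn)$. The constant is the best possible. If $p>1$, equality holds only for $u=0$.
\end{thm}

\begin{example}
The first constants are given by
\begin{align*}
K_{n,2}(a)^2&=a^2\big((a+1)^2+n-1\big),\\
K_{n,3}(a)^2&=a^2(a+2)^2\big((a+1)^2+3(n-1)\big),\\
K_{n,4}(a)^2&=a^2(a+2)^2\big((a+1)^2(a+3)^2+6(n-1)(a+3)^2+3(n^2-1)\big).
\end{align*}
The factor $(a)_m$ in \eqref{E:K} is the constant obtained by induction from the first-order inequality. For fixed $m$ and $a$, the remaining factor grows like $n^{J/2}$ as $n\to\infty$.
\end{example}

Theorem \ref{T:main} is the case $\gamma=0$ of the next result.

\begin{thm}\label{T:weight}{\bf [Power weights]}
Let $1\le p<\infty$, and let $\gamma$ and $a$ be as in \eqref{E:a}. Assume that either $p\le2$ or $\gamma\le0$. Then
\begin{equation}\label{E:weight}
K_{n,m}(a)\,\big\||x|^{\gamma-m}u\big\|_{L^p(\rn)}\le\big\||x|^\gamma\nabla^mu\big\|_{L^p(\rn)}
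\end{equation}
for every $u\in V^{m,p}_\gamma$. The constant is the best possible, even among radial functions in $\test$. If $p>1$, equality holds only for $u=0$.
\end{thm}

When $p>2$, some restriction on the weight is necessary.

\begin{prop}\label{P:break}{\bf [Symmetry breaking]}
Let $m=2$, $n\ge60$ and $\gamma=n-\frac np$. If $p$ is sufficiently large, then \eqref{E:weight} fails for some $u\in\test$.
\end{prop}

\begin{remark}
For $p>2$, the proof of Theorem \ref{T:weight} uses the assumption $\gamma\le0$ only through the conditions
\begin{equation}\label{E:cond}
d\ge2,\qquad a<n-2J,\qquad (p-1)(d+2J-2)(a+2J-2)\le d^2 .
\end{equation}
These allow for some positive values of $\gamma$. We do not determine the exact range of positive $\gamma$ for which \eqref{E:weight} holds when $p>2$.
\end{remark}

The singular point can be replaced by a subspace.

\begin{corollary}\label{C:sub}{\bf [Distance from a subspace]}
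Let $N>n$ and $1\le p<n/m$. Write $x=(x',x'')\in\rn\times\R^{N-n}$. Then
\[
K_{n,m}\big(\tfrac np-m\big)\,\Big\|\frac u{|x'|^m}\Big\|_{L^p(\R^N)}\le\|\nabla^mu\|_{L^p(\R^N)}
\]
for every $u\in C_c^\infty(\R^N)$, and the constant is the best possible.
\end{corollary}

Both cases of Theorem \ref{T:weight} depend on the following representation, which recovers a function from any one of the components in \eqref{E:traces} by means of a positive kernel.

\begin{thm}\label{T:positive}{\bf [Positivity principle]}
Let $a>0$ and $0\le j\le J$. There exists a probability measure $\nu_j$ on $[0,\infty)^2$ such that, if $v\in\test$ and $w=A_j(\sS,\sL)v$, then
\begin{equation}\label{E:repr}
A_j(a,0)\,v(r\theta)=\int e^{at}\,(P_\tau w)(re^t\theta)\,d\nu_j(t,\tau).
\end{equation}
In particular,
\begin{equation}\label{E:single}
A_j(a,0)\,\|v\|_{p,a}\le\|A_j(\sS,\sL)v\|_{p,a}\qquad\text{for }1\le p<\infty .
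\end{equation}
Moreover, there exist $\mu_1,\dots,\mu_j>0$ such that
\begin{equation}\label{E:mu}
\frac{B_j(a,\lambda)}{B_j(a,0)}=\prod_{i=1}^j(1+\mu_i\lambda),
\end{equation}
and, under $\nu_j$, the variable $\tau$ is distributed as a sum of independent exponential random variables with means $\mu_1,\dots,\mu_j$.
\end{thm}

For the Laplacian, the analysis of weighted $L^p$ inequalities through the commuting semigroups generated by its radial and angular parts appears in \cite{MSS}.

\section{Stable polynomials}\label{S:stable}

A real polynomial in two variables is called \emph{real stable} if it does not vanish when both variables have positive imaginary part. We need the following result of Borcea and Br\"and\'en \cite[Corollary 6.7]{BB}, which rests on the theorem of Helton and Vinnikov \cite{HV, LPR}.

\begin{thm}\label{T:HV}{\bf [Determinantal representation]}
Every real stable polynomial in $(s,\lambda)$ of degree $j$ has the form $\pm\det(M_0+sM_1+\lambda M_2)$, where $M_0,M_1,M_2$ are real symmetric $j\times j$ matrices, and $M_1$, $M_2$ are positive semidefinite.
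\end{thm}

\begin{prop}\label{P:stable}
For every $j\ge1$, the polynomial $B_j$ is real stable.
\end{prop}

\begin{proof}
Let $s$ and $\lambda$ have positive imaginary part. For $i\ge1$, set
\[
z_{2i-1}=(d+2i-2)(s+2i-2),\qquad z_{2i}=2i(s+2i-1).
\]
Each $z_N$ is a positive multiple of $s+N-1$. Hence its argument $\vartheta_N$ satisfies
\[
\pi>\vartheta_1>\vartheta_2>\dots>0 .
\]
Let $\beta\in(0,\pi)$ be the argument of $\lambda$. By \eqref{E:BC}, $B_1\overline{C_0}=\lambda+z_1$, and
\[
B_{i+1}\overline{C_i}=\lambda|C_i|^2+z_{2i+1}|B_i|^2+z_{2i+1}\overline{z_{2i}}\;B_i\overline{C_{i-1}}\qquad\text{for }i\ge1 .
\]
Iterating this identity gives
\begin{equation}\label{E:sum}
B_j\overline{C_{j-1}}=\sum_{i=0}^{j-1}\big(\omega_i\lambda\,|C_i|^2+\omega_iz_{2i+1}|B_i|^2\big),
\qquad\omega_i=\prod_{l=i+1}^{j-1}z_{2l+1}\overline{z_{2l}} .
\end{equation}
The number $\omega_i$ has argument $-\delta_i$, where $\delta_i=\sum_{l=i+1}^{j-1}(\vartheta_{2l}-\vartheta_{2l+1})$. Observe that $0\le\delta_i\le\delta_0<\pi$. Thus the arguments $\beta-\delta_i$ of the numbers $\omega_i\lambda$ lie in $[\beta-\delta_0,\beta]$.

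The argument $\vartheta_{2i+1}-\delta_i$ of $\omega_iz_{2i+1}$ decreases by $\vartheta_{2i+1}-\vartheta_{2i+2}$ when $i$ is increased by one, and it equals $\vartheta_{2j-1}$ when $i=j-1$. It therefore lies in $(0,\vartheta_1-\delta_0]$.

Any two numbers from the union of these two intervals differ by less than $\pi$. Hence all the terms in \eqref{E:sum} lie in a sector of opening smaller than $\pi$. Those with $i=0$ are nonzero. It follows that the sum is nonzero, and so is $B_j$.
\end{proof}

We shall also need to locate the zeros of the polynomial of degree $J$ given by
\begin{equation}\label{E:Q}
Q(s)=\sum_{j=0}^Jg_jR_j(a)R_j(s).
\end{equation}
Note that, by \eqref{E:Aj0} and \eqref{E:K2},
\begin{equation}\label{E:KQ}
K_{n,m}(a)=\Pi(a)\sqrt{Q(a)} .
\end{equation}
The next lemma is known (see \cite[Section 2.4]{Br}); its short proof is included.

\begin{lemma}\label{L:rising}
If $\sum_{l=0}^N\alpha_lx^l$ has only negative zeros, then so does $\sum_{l=0}^N\alpha_l(z)_l$.
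\end{lemma}

\begin{proof}
We may assume that $\alpha_N=1$. We prove by induction on $N$ that the second polynomial, say $G$, has zeros $0>z_1>\dots>z_N$, with $z_i-z_{i+1}>1$. This is clear for $N=1$. Multiplying the first polynomial by $x+\rho$, where $\rho>0$, replaces $G$ by $\widetilde G(z)=zG(z+1)+\rho G(z)$. We have that $\widetilde G(0)>0$, and both $\widetilde G(z_i)$ and $\widetilde G(z_i-1)$ have the sign $(-1)^i$. Thus $\widetilde G$ vanishes in $(z_1,0)$, in each interval $(z_{i+1},z_i-1)$, and in $(-\infty,z_N-1)$.
\end{proof}

\begin{prop}\label{P:Q}
If $0<a<n-2J$, then all the zeros of $Q$ are real and negative.
\end{prop}

\begin{proof}
Set $y=\frac{s+1}2$, $\alpha=\frac{a+1}2$, $\beta=J-m+\frac12$ and $\delta=\frac d2$. Since $[m]_{2j}=4^j(-J)_j(\beta)_j$,
\[
Q(s)=2^JR_0(a)\sum_{j=0}^J\frac{(-J)_j(\beta)_j}{j!}\,\frac{(\delta)_j}{(\alpha)_j}\,(y+j)_{J-j}.
\]
We perform a classical transformation of terminating hypergeometric series \cite[Chapter 3]{AAR}. The Chu--Vandermonde identity states that
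\[
\sum_{l=0}^N\frac{(-N)_l(b)_l}{l!}(x+l)_{N-l}=(x-b)_N .
\]
It shows that $\frac{(\delta)_j}{(\alpha)_j}=\sum_i(-1)^i\binom ji\frac{(\alpha-\delta)_i}{(\alpha)_i}$. Insert this formula, set $j=i+l$, and sum over $l$ by the same identity. The result is
\[
Q(s)=2^JR_0(a)\sum_{i=0}^J\binom Ji\frac{(\beta)_i(\alpha-\delta)_i}{(\alpha)_i}\,(z)_{J-i},
\qquad z=y-\beta=\frac s2+m-J .
\]
Hence $Q(s)$ is a positive multiple of $\sum_{l=0}^J\alpha_l(z)_l$, where
\[
\alpha_l=\binom Jl\frac1{\Gamma(\alpha+J-l)\,\Gamma\big(m-2J+\frac12+l\big)\,\Gamma\big(\frac{n-a-2J}2+l\big)} .
\]
A theorem of Laguerre \cite[Section 8.6]{Ti} asserts that, if $\sum e_lx^l$ has only negative zeros and $c>0$, then $\sum e_lx^l/\Gamma(c+l)$ has only negative zeros. Apply it to $(1+x)^J$ with $c=\alpha$, reverse the order of the coefficients, and apply it twice more. We deduce that $\sum\alpha_lx^l$ has only negative zeros. By Lemma \ref{L:rising}, the zeros of $Q$ correspond to negative values of $z$, and hence of $s$.
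\end{proof}

\section{Iterated estimates on the sphere}\label{S:iter}

Given a smooth map $F$ from $\Sp$ into a Euclidean space, we denote by $\X F$ the collection of its derivatives along the vector fields
\[
x_i\frac{\partial}{\partial x_j}-x_j\frac{\partial}{\partial x_i},\qquad 1\le i<j\le n .
\]
The operator $\X$ commutes with $P_\tau$, and $|\X F|$ is the length of the gradient of $F$ on $\Sp$. Its iterates are denoted by $\X^k$. For $h\in C^\infty(\Sp)$, we set
\[
\mathcal Nh=\Bigg(\sum_{k=0}^J\binom Jk\Big(\frac2{d^2}\Big)^k|\X^kh|^2\Bigg)^{1/2}.
\]
The two main estimates of this section show that $\mathcal N$ is controlled by the heat semigroup, and that it controls the corrections described in Section \ref{S:over}. In both, it is essential that the coefficient of $|h|^2$ be exactly $1$.

The first-order step is a variant of the computation used by Stein for Littlewood--Paley functions \cite[Chapter II]{St}.

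\begin{lemma}\label{L:step}
Let $1<q\le2$, and let $\tau$ be an exponential random variable with mean $\mu$. Then
\[
\E\int_{\Sp}\big(|P_\tau F|^2+2(q-1)\mu\,|\X P_\tau F|^2\big)^{q/2}d\theta\le\int_{\Sp}|F|^q\,d\theta
\]
for every smooth map $F$ from $\Sp$ into a Euclidean space.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. Set $W_\tau=(|P_\tau F|^2+\varepsilon)^{1/2}$ and $\Psi(\tau)=\int_{\Sp}W_\tau^q\,d\theta$. Since $|\X W_\tau|\le|\X P_\tau F|$, an integration by parts gives
\begin{align*}
-\Psi'(\tau)&=q\int_{\Sp}W_\tau^{q-2}\big(|\X P_\tau F|^2-(2-q)|\X W_\tau|^2\big)d\theta\\
&\ge q(q-1)\int_{\Sp}W_\tau^{q-2}|\X P_\tau F|^2\,d\theta .
\end{align*}
By concavity, $(W_\tau^2+b)^{q/2}\le W_\tau^q+\frac q2W_\tau^{q-2}b$ for $b\ge0$. The expectation in the statement therefore does not exceed
\[
\int_0^\infty\frac{e^{-\tau/\mu}}\mu\big(\Psi(\tau)-\mu\Psi'(\tau)\big)\,d\tau=\Psi(0).
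\]
Now let $\varepsilon\to0$.
\end{proof}

\begin{prop}\label{P:smooth}
Let $p>2$, $q=\frac p{p-1}$ and $a>0$. Assume that the last inequality in \eqref{E:cond} holds. Suppose that $\mu_1,\dots,\mu_J>0$ satisfy \eqref{E:mu} with $j=J$, and let $\tau$ be a sum of independent exponential random variables with these means. Then
\[
\E\int_{\Sp}(\mathcal NP_\tau f)^q\,d\theta\le\int_{\Sp}|f|^q\,d\theta\qquad\text{for every }f\in C^\infty(\Sp).
\]
\end{prop}

\begin{proof}
Write $\tau=\tau_1+\dots+\tau_J$. Define $F_0=f$ and
\[
F_i=\Big(P_{\tau_i}F_{i-1},\ \sqrt{2(q-1)\mu_i}\;\X P_{\tau_i}F_{i-1}\Big).
\]
Lemma \ref{L:step}, applied conditionally on $\tau_1,\dots,\tau_{i-1}$ for each $i$, shows that $\E\int|F_J|^q\le\int|f|^q$. On the other hand,
\[
|F_J|^2=\sum_{k=0}^J\big(2(q-1)\big)^ke_k\,|\X^kP_\tau f|^2,
\]
where $e_k$ is the coefficient of $\lambda^k$ in $B_J(a,\lambda)/B_J(a,0)$.

By \eqref{E:BC}, the polynomials $C_j-B_j$ have nonnegative coefficients. Hence each coefficient of $B_J(a,\lambda)$ is at least the corresponding coefficient of
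\[
\prod_{i=0}^{J-1}\big(\lambda+(d+2i)(a+2i)\big),
\]
and the constant terms agree. Consequently,
\[
e_k\ge\binom Jk\big((d+2J-2)(a+2J-2)\big)^{-k}\ge\binom Jk\Big(\frac{p-1}{d^2}\Big)^k .
\]
Since $(p-1)(q-1)=1$, we conclude that $|F_J|\ge\mathcal NP_\tau f$.
\end{proof}

In the rest of this section we assume that $d\ge2$, and that $u$ is smooth in $\rn\setminus\{0\}$. With the notation of Section \ref{S:polar}, set $\kappa_k=c_0c_1\cdots c_{k-1}$, and define the scalar functions
\[
F_{k,j}=\frac{(-1)^k\kappa_k}{d_{k+j}}\,\dv^kU_{k,j}\qquad\text{for }k+2j\le m .
\]
In particular, $F_{0,j}=A_j(\sS,\sL)u$. Applying $(\sS+k+2j-1)_{m-k-2j+1}\dv^k$ to \eqref{E:rec1}, we find that
\begin{equation}\label{E:Frec}
(\sS+k+2j-1)F_{k,j}=F_{k+1,j-1}+F_{k,j-1}\qquad\text{if }j\ge1 .
\end{equation}
Thus a radial derivative of one component can be traded for a spherical divergence of another. The next lemma records the outcome of repeated trades.

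\begin{lemma}\label{L:expand}
Set $b_{0,0}=1$, $b_{0,l}=0$ for $l\ge1$, and $b_{k,l}=\frac{(k+2l-1)!}{2^l\,l!\,(k-1)!}$ for $k\ge1$, $l\ge0$. Then, for $0\le j\le J$,
\begin{equation}\label{E:expand}
R_j(\sS)F_{0,J}=\sum_{k+l\le J-j}(-1)^l\binom{J-j}{k+l}b_{k,l}\,F_{k,j+l}.
\end{equation}
\end{lemma}

\begin{proof}
The terms on the right are well defined, since $k+2(j+l)\le2J$. Agree that $b_{k,l}=0$ if an index is negative. One checks directly that
\begin{equation}\label{E:brec}
b_{k,l}=b_{k-1,l}+(k+2l-2)\,b_{k,l-1}\qquad\text{if }k+l\ge1 .
\end{equation}
Formula \eqref{E:expand} is trivial for $j=J$. Assume that it holds for some $j\ge1$. We have that $R_{j-1}(s)=(s+2j-1)R_j(s)$, and, by \eqref{E:Frec},
\[
(\sS+2j-1)F_{k,j+l}=F_{k,j-1+l}+F_{k+1,j-1+l}-(k+2l)F_{k,j+l}.
\]
The coefficient of $(-1)^lF_{k,j-1+l}$ in $R_{j-1}(\sS)F_{0,J}$ is therefore
\[
\binom{J-j}{k+l}b_{k,l}+\binom{J-j}{k+l-1}\big(b_{k-1,l}+(k+2l-2)b_{k,l-1}\big).
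\]
By \eqref{E:brec}, this equals $\binom{J-j+1}{k+l}b_{k,l}$.
\end{proof}

\begin{lemma}\label{L:rho}
For $k\ge1$ and $j,l\geq0$ with $j+k+l\le J$, set
\[
\rho_{j,k,l}=\binom{J-j}{k+l}b_{k,l}\,\frac{\kappa_k}{d_{j+k+l}}\Big(\frac{k!\,g_j}{\Gamma_{k,j+l}}\Big)^{1/2}.
\]
Then
\[
\sum_l\max_j\rho_{j,k,l}\le\binom Jk^{1/2}\Big(\frac2{d^2}\Big)^{k/2}.
\]
\end{lemma}

\begin{proof}
Let $\pi_{k,l}=\frac k{k+2l}\binom{k+2l}l2^{-k-2l}$. This is the probability that the simple symmetric random walk first reaches $k$ at time $k+2l$ \cite[Section III.7]{Fe}. Hence $\sum_l\pi_{k,l}\le1$.

Set $I=J-j$. Then $\binom I{k+l}b_{k,l}=2^{k+l}\pi_{k,l}[I]_{k+l}/k!$, and the definitions of $g_j$ and $\Gamma_{k,j+l}$ give
\begin{equation}\label{E:rho}
\rho_{j,k,l}^2=\pi_{k,l}^2\,\frac{2^{2k+3l}}{k!}\cdot\frac{[I]_{k+l}^2}{[m-2j]_{k+2l}}\cdot\frac{(j+l)!\,d_j\,d_k}{j!\,d_{j+k+l}}\cdot\frac{\kappa_k^2}{d_k^2}.
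\end{equation}
We estimate the last three factors in turn. Since $m-2j\ge2I$ and $k\ge1$,
\[
[m-2j]_{k+2l}\ge[2I]_{2l}\,[2I-2l]_k\ge4^l[I]_l[I-k]_l\cdot2^k[I-l]_k=2^{k+2l}\frac{[I]_{k+l}^2}{[I]_k}.
\]
Next, since $d_jd_k\le d_{j+k}$,
\[
\frac{(j+l)!\,d_j\,d_k}{j!\,d_{j+k+l}}\le\prod_{i=0}^{l-1}\frac{j+i+1}{d+2(j+k+i)}\le2^{-l}.
\]
Finally, $c_i/(d+2i)\le1/d$ for every $i$. This is an equality for $i=0$, and for $i\ge1$ it reduces to $i(d+2i-4)\ge0$. Thus $\kappa_k/d_k\le d^{-k}$.

Altogether, \eqref{E:rho} yields $\rho_{j,k,l}^2\le\pi_{k,l}^2\binom Jk(2/d^2)^k$, and the conclusion follows.
\end{proof}

\begin{prop}\label{P:dual}
Let $a>0$. For every $r>0$ and every $h\in C^\infty(\Sp)$,
\[
\Big|\int_{\Sp}h\;Q(\sS)A_J(\sS,\sL)u\;d\theta\Big|\le\sqrt{Q(a)}\int_{\Sp}\mathcal Nh\;r^m|\nabla^mu|\,d\theta ,
\]
where $u$ and its derivatives are evaluated at $r\theta$.
\end{prop}

\begin{proof}
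We first show that
\begin{equation}\label{E:killing}
|\gr^kh|_F\le\sqrt{k!}\;|\X^kh| .
\end{equation}
Fix $\theta\in\Sp$. For $\eta\in\theta^\perp$, let $X_\eta$ be the vector field $x\mapsto(x\cdot\theta)\eta-(x\cdot\eta)\theta$. It is a linear combination of the fields defining $\X$, and the map from $\eta$ to the coefficients is a linear isometry. Hence the tensor $(\eta_1,\dots,\eta_k)\mapsto X_{\eta_1}\cdots X_{\eta_k}h(\theta)$ has norm at most $|\X^kh(\theta)|$, and so does its symmetrization. The orbit of $X_\eta$ through $\theta$ is the geodesic with velocity $\eta$, so that $(\gr^kh)(\eta)=X_\eta^kh(\theta)$. Inequality \eqref{E:killing} now follows from \eqref{E:fischer}.

By \eqref{E:parts} and \eqref{E:killing},
\begin{equation}\label{E:hF}
\Big|\int_{\Sp}hF_{k,i}\,d\theta\Big|\le\frac{\kappa_k\sqrt{k!}}{d_{k+i}}\int_{\Sp}|\X^kh|\,|U_{k,i}|_F\,d\theta .
\end{equation}
Extend the definition of $\rho_{j,k,l}$ to $k=0$, which gives $\rho_{j,0,0}=1$ and $\rho_{j,0,l}=0$ for $l\ge1$. The conclusion of Lemma \ref{L:rho} then holds for $k=0$ as well. Owing to \eqref{E:Q}, \eqref{E:expand} and \eqref{E:hF}, the left-hand side in the statement does not exceed the integral over $\Sp$ of
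\[
\sum_{k=0}^J|\X^kh|\sum_l\sum_j\rho_{j,k,l}\;\sqrt{g_j}\,R_j(a)\;\sqrt{\Gamma_{k,j+l}}\;|U_{k,j+l}|_F .
\]
Set $G_k=\big(\sum_i\Gamma_{k,i}|U_{k,i}|_F^2\big)^{1/2}$. By the Cauchy--Schwarz inequality in $j$ and Lemma \ref{L:rho}, the above expression is at most
\[
\sqrt{Q(a)}\sum_{k=0}^J\binom Jk^{1/2}\Big(\frac2{d^2}\Big)^{k/2}|\X^kh|\,G_k
\le\sqrt{Q(a)}\;\mathcal Nh\,\Big(\sum_kG_k^2\Big)^{1/2}.
\]
By \eqref{E:length}, the last factor does not exceed $r^m|\nabla^mu|$.
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

\begin{proof}[{\bf Proof of Theorem \ref{T:positive}}]
We first construct a probability measure $\nu_j$ such that
\begin{equation}\label{E:laplace}
\int e^{-(s-a)t-\lambda\tau}\,d\nu_j(t,\tau)=\frac{A_j(a,0)}{A_j(s,\lambda)}
\qquad\text{if }\operatorname{Re}s\ge a\text{ and }\lambda\ge0 .
\end{equation}
The device of writing a reciprocal determinant as a Gaussian integral is well known in the study of complete monotonicity; see \cite{ScSo}.

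Let $j\ge1$. By Proposition \ref{P:stable} and Theorem \ref{T:HV}, $B_j=\pm\det(M_0+sM_1+\lambda M_2)$. The coefficient of $\lambda^j$ is $1$, so that $M_2$ is positive definite and the sign is $+$. The matrix $M_0+aM_1+\lambda M_2$ is positive definite for large $\lambda$. It is invertible for all $\lambda\ge0$, because $B_j(a,\lambda)>0$. It is thus positive definite for $\lambda=0$ too. Consequently,
\[
\frac{B_j(s,\lambda)}{B_j(a,0)}=\det\big(\operatorname{Id}+(s-a)N_1+\lambda N_2\big),
\]
with $N_1$ positive semidefinite and $N_2$ positive definite. The eigenvalues $\mu_1,\dots,\mu_j$ of $N_2$ satisfy \eqref{E:mu}.

Let $\zeta$ be a random vector in $\mathbb C^j$ with density $\pi^{-j}e^{-|\zeta|^2}$, and set $t_0=\zeta^*N_1\zeta$ and $\tau=\zeta^*N_2\zeta$. Then
\[
\E\,e^{-(s-a)t_0-\lambda\tau}=\frac{B_j(a,0)}{B_j(s,\lambda)} .
\]
This holds for real $s\ge a$ by Gaussian integration, and extends to $\operatorname{Re}s\ge a$ by analyticity and continuity. Diagonalizing $N_2$ shows that $\tau$ has the asserted distribution. If $j=0$, take $t_0=\tau=0$.

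Let $t$ be the sum of $t_0$ and of exponential random variables with means $1/(a+i)$, for $2j\le i<m$, independent of each other and of $\zeta$. The law $\nu_j$ of $(t,\tau)$ satisfies \eqref{E:laplace}.

Now regard $r^av$ and $r^aw$ as functions of $(\log r,\theta)\in\R\times\Sp$. Take the Fourier transform in the first variable, and expand in spherical harmonics in the second. At the frequency $\xi$, and on the eigenspace of $\sL$ with eigenvalue $\lambda$, the operator $\sS$ becomes multiplication by $s=a-i\xi$. Translation by $t$ followed by $P_\tau$ becomes multiplication by $e^{-(s-a)t-\lambda\tau}$. Hence \eqref{E:laplace} implies \eqref{E:repr}. Inequality \eqref{E:single} follows from Minkowski's inequality.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T:weight}}]
By density, it suffices to prove \eqref{E:weight} for $u\in\test$.

Assume first that $p\le2$. We use \eqref{E:traces}, the reverse Minkowski inequality in $L^{p/2}$, and then \eqref{E:single} and \eqref{E:K2}:
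\begin{equation}\label{E:small}
\|r^m\nabla^mu\|_{p,a}^2\ge\sum_{j=0}^Jg_j\|A_j(\sS,\sL)u\|_{p,a}^2\ge K_{n,m}(a)^2\,\|u\|_{p,a}^2 .
\end{equation}
This is \eqref{E:weight}.

Assume next that $p>2$ and $\gamma\le0$. Let us verify \eqref{E:cond}. We have that $p(a+m)\le n$. Hence $n>4$ and $a<n-2J$. Moreover, $(p-1)(a+m)\le n-a-m<d-(m-1)$, so that
\[
(p-1)(a+2J-2)(d+2J-2)<\big(d-(m-1)\big)\big(d+(m-1)\big)<d^2 .
\]
Set $q=\frac p{p-1}$, $v=Q(\sS)u$ and $w=A_J(\sS,\sL)v$, and let $f\in\test$. Recall that $A_J(a,0)=\Pi(a)$. By \eqref{E:repr}, a change of variables and the self-adjointness of $P_\tau$,
\[
\Pi(a)\int_0^\infty\!\!\int_{\Sp}f\,r^av\,d\theta\,\frac{dr}r
=\int\!\int_0^\infty\!\!\int_{\Sp}(P_\tau f)(re^{-t}\theta)\;r^aw(r\theta)\,d\theta\,\frac{dr}r\,d\nu_J(t,\tau).
\]
Apply Proposition \ref{P:dual} to the innermost integral, and then H\"older's inequality. The absolute value of the right-hand side does not exceed
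\[
\sqrt{Q(a)}\;\|r^m\nabla^mu\|_{p,a}\Big(\int\|\mathcal NP_\tau f\|_{q,0}^q\,d\nu_J(t,\tau)\Big)^{1/q}.
\]
Here we have used the invariance of $dr/r$ under dilations, thanks to which the last integrand depends on $\tau$ only. The distribution of $\tau$ is given by Theorem \ref{T:positive}. Proposition \ref{P:smooth}, applied on each sphere, therefore bounds the last factor by $\|f\|_{q,0}$. Since $f$ is arbitrary,
\begin{equation}\label{E:large}
\Pi(a)\,\|Q(\sS)u\|_{p,a}\le\sqrt{Q(a)}\;\|r^m\nabla^mu\|_{p,a}.
\end{equation}
By Proposition \ref{P:Q}, $Q(\sS)$ is a positive multiple of a product of $J$ operators $\sS+\rho$ with $\rho>0$. Applying \eqref{E:first} $J$ times gives
\begin{equation}\label{E:last}
Q(a)\,\|u\|_{p,a}\le\|Q(\sS)u\|_{p,a}.
\end{equation}
Inequality \eqref{E:weight} follows from \eqref{E:large}, \eqref{E:last} and \eqref{E:KQ}.

To see that the constant is the best possible, fix a nonzero function $\chi\in C_c^\infty(\R)$, and set $u_\varepsilon=r^{-a}\chi(\varepsilon\log r)$. By \eqref{E:K2} and Leibniz's rule,
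\[
r^{a+m}|\nabla^mu_\varepsilon|=K_{n,m}(a)\,|\chi(\varepsilon\log r)|+O(\varepsilon)
\]
uniformly, and the error vanishes outside a set whose measure with respect to $dr/r$ is $O(1/\varepsilon)$. Hence $\|r^m\nabla^mu_\varepsilon\|_{p,a}/\|u_\varepsilon\|_{p,a}\to K_{n,m}(a)$ as $\varepsilon\to0$.

Finally, let $p>1$, and let $u$ be a nonzero element of $V_\gamma^{m,p}$. Owing to \eqref{E:lower} and \eqref{E:traces}, inequalities \eqref{E:single} and \eqref{E:small}--\eqref{E:last} extend to $u$ by density. Since \eqref{E:first} is strict, so is \eqref{E:last}, and so is \eqref{E:single} for $j=0$, where $A_0(\sS,\sL)=(\sS)_m$. Thus \eqref{E:weight} is strict in both cases.
\end{proof}

Theorem \ref{T:main} follows on choosing $\gamma=0$, since $C_c^\infty(\rn)$ is dense in $W^{m,p}(\rn)$.

\begin{proof}[{\bf Proof of Corollary \ref{C:sub}}]
Apply Theorem \ref{T:main} to $u(\cdot,x'')$, raise both sides to the power $p$, and integrate in $x''$. Optimality follows by testing on $v(x')\chi(\varepsilon x'')$, where $v\in C_c^\infty(\rn)$ and $\chi\in C_c^\infty(\R^{N-n})$, and letting $\varepsilon\to0$.
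\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{P:break}}]
Here $a=n-2=d-1$ for every $p$. Write $K=K_{n,2}(a)$. For any smooth function $\phi$,
\begin{equation}\label{E:wave}
r^{a+4}\,\nabla^2r^{-a}\cdot\nabla^2\phi=a\big((a+1)\sS(\sS+1)+d\,\sS+\sL\big)\phi
=ad\Big((\sS+1)^2-1+\frac{\sL}d\Big)\phi .
\end{equation}
Set $\omega=\sqrt{\frac{n+1}{n-1}}$. Given a nonnegative function $\chi\in C_c^\infty(\R)$, define
\[
\psi(y,\theta)=-\int_0^\infty\chi(y+t)\Big(\frac{\sinh t}n+\Big(\theta_1^2-\frac1n\Big)\frac{\sin\omega t}\omega\Big)dt,
\qquad\phi(r\theta)=r\,\psi(\log r,\theta).
\]
The function $\theta_1^2-\frac1n$ is an eigenfunction of $\sL$ with eigenvalue $2n=d(1+\omega^2)$. Hence
\[
\psi_{yy}-\psi+\tfrac1d\,\sL\psi=-\chi(y)\,\theta_1^2\le0,
\]
and the expression in \eqref{E:wave} is nonpositive. Moreover, $r^{a+i}|\nabla^i\phi|$ is bounded for $i=0,1,2$.

Since $n\ge60$, we have that $\frac{n-1}\omega>58>\sinh\frac{3\pi}2>\sinh\frac{3\pi}{2\omega}$. If $\chi\neq0$ is supported close enough to $\frac{3\pi}{2\omega}$, it follows that $\phi(e_1)>0$, where $e_1=(1,0,\dots,0)$. The function $u=r^{-a}+\varepsilon\phi$ then satisfies
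\[
\sup r^a|u|\ge1+\varepsilon\phi(e_1),\qquad\sup r^{a+2}|\nabla^2u|\le K+O(\varepsilon^2)\qquad\text{as }\varepsilon\to0^+ .
\]
For small $\varepsilon$, therefore, $K\sup r^a|u|>\sup r^{a+2}|\nabla^2u|$. This strict inequality persists when $u$ is multiplied by $\zeta(\delta\log r)$, where $\zeta\in C_c^\infty(\R)$, $0\le\zeta\le1=\zeta(0)$, and $\delta$ is small. The resulting function belongs to $\test$, and its norms $\|u\|_{p,a}$ and $\|r^2\nabla^2u\|_{p,a}$ converge to the two suprema as $p\to\infty$. Hence it violates \eqref{E:weight} for all large $p$.
\end{proof}

\begin{thebibliography}{MoSS}

\bibitem[AAR]{AAR} G.~E. Andrews, R. Askey and R. Roy, \textit{Special functions}, Cambridge University Press, Cambridge, 1999.

\bibitem[BB]{BB} J. Borcea and P. Br\"and\'en, \textit{Multivariate P\'olya--Schur classification problems in the Weyl algebra}, Proc. London Math. Soc. \textbf{101} (2010), 73--104.

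\bibitem[Br]{Br} F. Brenti, \textit{Unimodal, log-concave and P\'olya frequency sequences in combinatorics}, Mem. Amer. Math. Soc. \textbf{81} (1989), no.~413.

\bibitem[CM]{CM} P. Caldiroli and R. Musina, \textit{Rellich inequalities with weights}, Calc. Var. Partial Differential Equations \textbf{45} (2012), 147--164.

\bibitem[DH]{DH} E.~B. Davies and A.~M. Hinz, \textit{Explicit constants for Rellich inequalities in $L_p(\Omega)$}, Math. Z. \textbf{227} (1998), 511--523.

\bibitem[Fe]{Fe} W. Feller, \textit{An introduction to probability theory and its applications}, Vol.~I, 3rd ed., Wiley, New York, 1968.

\bibitem[HLP]{HLP} G.~H. Hardy, J.~E. Littlewood and G. P\'olya, \textit{Inequalities}, 2nd ed., Cambridge University Press, Cambridge, 1952.

\bibitem[HV]{HV} J.~W. Helton and V. Vinnikov, \textit{Linear matrix inequality representation of sets}, Comm. Pure Appl. Math. \textbf{60} (2007), 654--674.

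\bibitem[He]{He} I.~W. Herbst, \textit{Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$}, Comm. Math. Phys. \textbf{53} (1977), 285--294.

\bibitem[LPR]{LPR} A.~S. Lewis, P.~A. Parrilo and M.~V. Ramana, \textit{The Lax conjecture is true}, Proc. Amer. Math. Soc. \textbf{133} (2005), 2495--2499.

\bibitem[Ma]{Ma} V. Maz'ya, \textit{Sobolev spaces with applications to elliptic partial differential equations}, Springer, Heidelberg, 2011.

\bibitem[MSS]{MSS} G. Metafune, M. Sobajima and C. Spina, \textit{Weighted Calder\'on--Zygmund and Rellich inequalities in $L^p$}, Math. Ann. \textbf{361} (2015), 313--366.

\bibitem[MV]{MV} Z. Mihula and J. Vyb\'iral, \textit{Higher-order derivatives of radially symmetric functions}, preprint, arXiv:2608.20941.

\bibitem[Mi]{Mi} E. Mitidieri, \textit{A simple approach to Hardy inequalities}, Math. Notes \textbf{67} (2000), 479--486.

\bibitem[MoSS]{MoSS} K. Morii, T. Sato and Y. Sawano, \textit{Certain identities on derivatives of radial homogeneous and logarithmic functions}, Commun. Math. Anal. \textbf{9} (2010), 51--66.

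\bibitem[Re]{Re} F. Rellich, \textit{Halbbeschr\"ankte Differentialoperatoren h\"oherer Ordnung}, Proceedings of the International Congress of Mathematicians 1954, Vol.~III, Noordhoff, Groningen, 1956, 243--250.

\bibitem[ScSo]{ScSo} A.~D. Scott and A.~D. Sokal, \textit{Complete monotonicity for inverse powers of some combinatorially defined polynomials}, Acta Math. \textbf{213} (2014), 323--392.

\bibitem[Sh]{Sh} I. Shafrir, \textit{The best constant in the embedding of $W^{N,1}(\R^N)$ into $L^\infty(\R^N)$}, Potential Anal. \textbf{50} (2019), 581--590.

\bibitem[ShSp]{ShSp} I. Shafrir and D. Spector, \textit{Best constants for two families of higher order critical Sobolev embeddings}, Nonlinear Anal. \textbf{177} (2018), 753--769.

\bibitem[St]{St} E.~M. Stein, \textit{Topics in harmonic analysis related to the Littlewood--Paley theory}, Princeton University Press, Princeton, 1970.

\bibitem[SW]{SW} E.~M. Stein and G. Weiss, \textit{Introduction to Fourier analysis on Euclidean spaces}, Princeton University Press, Princeton, 1971.

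\bibitem[Ti]{Ti} E.~C. Titchmarsh, \textit{The theory of functions}, 2nd ed., Oxford University Press, Oxford, 1939.

\bibitem[Ya]{Ya} D. Yafaev, \textit{Sharp constants in the Hardy--Rellich inequalities}, J. Funct. Anal. \textbf{168} (1999), 121--144.

\end{thebibliography}

\end{document}
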